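\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ntt}{Notation}
\newtheorem{thmint}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathfrak{X}_{\mathcal{T}}}
\newcommand{\XU}{\mathfrak{X}_{\mathcal{U}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks

\begin{document}

\title[A short proof for the dual method]{A short proof of the Argyros--Motakis theorem on the dual method for HI spaces}
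\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B03, 46B06, 46B25, 46B45, 47A15}
\keywords{Hereditarily indecomposable spaces, saturation under constraints, spreading models, strictly singular operators, invariant subspaces}

\begin{abstract}
Argyros and Motakis defined a family of hereditarily indecomposable Banach spaces, some reflexive and one without reflexive subspaces, in which products of two strictly singular operators are compact. We give a short, self-contained proof of their main theorems, for the same spaces. The HI property and the structure of the operators are derived from a single rigidity statement. The argument also shows that the scalar plus strictly singular property and the invariant subspace property, originally obtained for block subspaces, hold on all closed subspaces.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space is hereditarily indecomposable (HI) if none of its closed subspaces is the direct sum of two infinite dimensional closed subspaces. The first such space, due to W. T. Gowers and B. Maurey \cite{GM}, is reflexive. Examples without reflexive subspaces came from considerably more involved tree constructions (\cite{G}, \cite{AAT}). In \cite{AM2}, S. A. Argyros and P. Motakis obtained both kinds of spaces from one definition. Their norm is saturated under constraints, a technique that originates with E. Odell and Th. Schlumprecht (\cite{OS1}, \cite{OS2}) and was developed in \cite{AM1} and \cite{ABM}. It depends on a subtree $\T$ of a universal tree $\U$, and the resulting real Banach space is denoted by $\X$.

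The proof in \cite{AM2} is long, and a substantial part of it is imported from \cite{AM1}. This includes the basic inequality, which compares block sequences with the basis of Tsirelson space through the tree analysis of functionals. The two main upper estimates are then proved by induction over the stages of the norming set. Dependent sequences are exploited in three separate arguments: for the HI property, for a characterization of strictly singular operators, and for the scalar plus strictly singular property. The last of these also needs a case analysis of the off-diagonal part of the operator. The method was later adapted to $\mathcal{L}_\infty$-spaces in \cite{AM3}, but we know of no other proof for the spaces $\X$.

The purpose of this paper is to give a simpler proof of the two main theorems of \cite{AM2}. Throughout, subspaces are closed and infinite dimensional, operators are bounded and linear, and basic sequences are seminormalized. We write $\iota$ for the inclusion map of a subspace $Y$ and $\Sc(Y)$ for the ideal of strictly singular operators on $Y$.

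\begin{thmint}\label{A}
Let $\T$ be well founded and let $Y$ be a subspace of $\X$.
\begin{itemize}
\item[(i)] The unit vectors form a bimonotone basis of $\X$, and $\X$ is reflexive and HI.
\item[(ii)] Each basic sequence in $\X$ admits $c_0$ or $\ell_1$ as a spreading model, and both occur in $Y$.
\item[(iii)] For each operator $T:Y\to\X$ there is $\la\in\R$ with $T-\la\iota$ strictly singular.
\item[(iv)] The ideal $\Sc(Y)$ is not separable.
\item[(v)] The product of two members of $\Sc(Y)$ is compact.
\item[(vi)] Each non-scalar operator on $Y$ has a non-trivial closed hyperinvariant subspace.
\end{itemize}
\end{thmint}

\begin{thmint}\label{B}
Let $Y$ be a subspace of $\XU$.
\begin{itemize}
\item[(i)] The unit vectors form a bimonotone shrinking basis of $\XU$, the space $\XU$ is HI, and $Y$ is not reflexive.
\item[(ii)] Each basic sequence in $\XU$ admits $c_0$, $\ell_1$ or the summing basis of $c_0$ as a spreading model, and all three occur in $Y$.
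\item[(iii)] For each operator $T:Y\to\XU$ there is $\la\in\R$ with $T-\la\iota$ weakly compact and strictly singular.
\item[(iv)] The ideal $\Sc(Y)$ is not separable.
\item[(v)] The product of two members of $\Sc(Y)$ is compact.
\item[(vi)] Each non-scalar operator on $Y$ has a non-trivial closed hyperinvariant subspace.
\end{itemize}
\end{thmint}

In \cite{AM2}, parts (iii) and (vi) are proved for block subspaces only, and the restriction is attributed to the absence of convex combinations from the norming set. For complex HI spaces, (iii) holds on all subspaces by a theorem of V. Ferenczi \cite{F}, but that theorem does not apply over the reals.

The main simplification is the following rigidity statement (Proposition \ref{rigidity}). Let $T:Y\to\X$ be an operator, $(x_k)_k$ a sequence in $Y$ with $\al$-index zero, and $(g_k)_k$ successive norming functionals with weights tending to infinity. Then
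\begin{equation*}
\lim_k g_k(x_k)\quad\text{determines}\quad\lim_k g_k(Tx_k),
\end{equation*}
independently of the two sequences. By homogeneity the dependence is linear, say with slope $\la$. Letting $g_k$ norm $Tx_k-\la x_k$, we find that $Tx_k-\la x_k\to0$. This one argument replaces the three mentioned above. It needs neither a basis of $Y$ nor a separation argument, which is why it applies to every subspace.

The estimates leading to it are also simpler. In place of the basic inequality we use Proposition \ref{scc estimate}, proved by a short induction on an integer, so that Tsirelson space and tree analyses do not appear. The two inductions over the norming set are not needed either. In each case the quantity to be bounded reappears on the right-hand side with a coefficient smaller than one (Propositions \ref{index zero} and \ref{bounded sums}). Finally, the conditional spreading models are identified directly from their differences.

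Much is retained from the earlier work. The spaces, the use of dependent sequences and the combinatorics in Lemma \ref{three facts} come from \cite{AM2}. So does the device of matching the values of functionals on the odd and even terms of a dependent sequence, which is used there to characterize strictly singular operators. The $\al$-index and the shape of exact vectors come from \cite{AM1}. No result of these papers is assumed. Apart from textbook facts (see \cite{AK}) and elementary properties of the Schreier families and of spreading models, we quote only the real version of Lomonosov's theorem, stated in Section \ref{section operators}.

\section{The norming set and its averages}\label{section norming}

We first recall the definition of $\X$ from \cite[Section 2]{AM2}. We then collect in one lemma what is needed about the different types of averages, and we do not return to these types afterwards.

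\begin{ntt}
Elements of $c_{00}$ serve both as vectors and as functionals. For an interval $E$ of $\N$ and a scalar sequence $x$, the restriction of $x$ to $E$ is $Ex$. For non-zero $x,y\in c_{00}$ we write $x<y$ if $\max\supp x<\min\supp y$, and similarly for sets. A block sequence is a sequence $x_1<x_2<\cdots$. In a sum $\sum\pm x_k$ the signs are arbitrary.
\end{ntt}

\subsection{The Schreier families}
The family $\Sc_0$ consists of the subsets of $\N$ with at most one element. The family $\Sc_{n+1}$ consists of $\varnothing$ and the unions of sets $F_1<\cdots<F_d$ in $\Sc_n$ with $d\le\min F_1$ (\cite{AA}). Finitely many successive sets or vectors are \emph{$\Sc_n$-admissible} if their minima, or the minima of their supports, form a set in $\Sc_n$. The families increase with $n$ and are closed under taking subsets and under moving elements to the right. An $\Sc_n$-admissible union of members of $\Sc_m$ belongs to $\Sc_{n+m}$.

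\subsection{The frame and the tree}
Let $W_\al$ be the smallest symmetric subset of $c_{00}$ that contains the unit vectors $e_i^*$ and is closed under two operations.
\begin{itemize}
\item[(i)] From $g_1<\cdots<g_d$ and $s\ge d$ one forms the \emph{average} $\al=\frac1s\sum_i g_i$, of \emph{size} $s(\al)=s$.
\item[(ii)] From $\Sc_n$-admissible averages $\al_1<\cdots<\al_d$, where $n\ge1$, one forms the \emph{weighted functional} $f=2^{-n}\sum_q\al_q$, of \emph{weight} $w(f)=n$, provided that $(\al_q)_q$ is \emph{very fast growing}. This means that $s(\al_q)>2^{\max\supp\al_{q-1}}$ for $q>1$.
\end{itemize}
Sizes and weights are regarded as part of the data. Note that $\|f\|_\infty\le2^{-w(f)}$, and that $\sum_q1/s(\al_q)\le2$ for a very fast growing sequence.

Fix integers $8\le\ell_1<\ell_2<\cdots$ with $\ell_{k+1}>4^{\ell_k}$ and split them into two infinite sets $L_0$ and $L_1'$. Consider the finite sequences $((f_k,u_k))_{k=1}^m$ in which $f_1<\cdots<f_m$ are weighted functionals of $W_\al$ and $u_1<\cdots<u_m$ have rational coordinates. Fix a one-to-one \emph{coding function} $\sigma$ from these sequences into $L_1'$, whose value at $((f_k,u_k))_{k=1}^m$ exceeds $\|f_m\|_\infty^{-1}\max\supp u_m$. Such a sequence is \emph{special} if
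\begin{equation*}
w(f_1)\in L_0\quad\text{and}\quad w(f_k)=\sigma\big(((f_i,u_i))_{i<k}\big)\quad\text{for }1<k\le m.
\end{equation*}
The weights in a special sequence are strictly increasing. Ordered by extension, the special sequences form the tree $\U$.

We fix a subtree $\T$ of $\U$ that is closed under initial segments and contains every special sequence for which $(f_k)_k$ is $\Sc_2$-admissible. (In \cite{AM2} a non-maximal node of $\T$ is also required to keep all its immediate successors. We shall not use this.) Put $L=L_0\cup\sigma(\T)$. If $w(g)\ge\min L$, let $\bar w(g)$ be the largest element of $L$ not exceeding $w(g)$.

\subsection{The space $\X$}

\begin{dfn}\label{def averages}
Let $g_1<\cdots<g_d$ be weighted functionals with weights at least $\min L$ and $\bar w(g_1)<\cdots<\bar w(g_d)$. The sequence $(g_i)_i$ is
\begin{itemize}
\item[(i)] \emph{incomparable} if any two of the numbers $\bar w(g_i)$ either both lie in $L_0$ or are the codes of incomparable nodes of $\T$.
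\end{itemize}
Suppose that there are $((h_k,v_k))_{k=1}^m\in\T$ and $k_1<\cdots<k_d\le m$ with $w(h_{k_i})=\bar w(g_i)$ for all $i$, and put $t_i=g_i(v_{k_i})$. The sequence $(g_i)_i$ is
\begin{itemize}
\item[(ii)] \emph{irrelevant} if $|t_i|>10$ for $1<i<d$,
\item[(iii)] \emph{comparable} if $|t_i|\le10$ for $1<i<d$ and $|t_i-t_{i'}|<2^{-i}$ for $1<i<i'<d$.
\end{itemize}
For $s\ge d$, the \emph{$\al_c$-averages} of size $s$ are the functionals $\frac1s\sum_ig_i$ in cases (i) and (ii), the functionals $\pm\frac1s\sum_i(-1)^ig_i$ in case (iii), and the \emph{basic averages} $\frac1s\sum_{i=1}^d\pm e^*_{j_i}$ with $j_1<\cdots<j_d$.
\end{dfn}

\begin{dfn}
The set $W=W_\T$ is defined like $W_\al$, except that only $\al_c$-averages may be formed. The space $\X$ is the completion of $c_{00}$ under $\|x\|=\sup\{f(x):f\in W\}$.
\end{dfn}

From now on, averages and weighted functionals are those of $W$.

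\begin{rmk}\label{basics}
The following are immediate from the definitions.
\begin{itemize}
\item[(i)] Changing the sign of a member of $W$, or taking a non-zero restriction to an interval, gives a member of $W$ of the same kind, size and weight. Here one uses that $t_1$ and $t_d$ are unrestricted in Definition \ref{def averages}. Hence $(e_i)_i$ is a normalized bimonotone basis of $\X$.
\item[(ii)] The norm is already the supremum over the functionals $\pm e_i^*$ and the weighted functionals.
\item[(iii)] By the definition of $\Sc_n$, every weighted functional is of the form $\frac12\sum_ih_i$ with $(h_i)_i$ an $\Sc_1$-admissible sequence in $W$.
\end{itemize}
\end{rmk}

We call a block sequence $(g_k)_k$ in $W$ \emph{light} if it consists either of functionals $\pm e_i^*$ or of weighted functionals with $w(g_k)\to\infty$. For a sequence of functionals $(g_k)_k$ and a finite interval $G$ we write
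\begin{equation*}
\al_G((g_k)_k)=\frac1{\#G}\sum_{k\in G}(-1)^kg_k.
\end{equation*}

\begin{lem}\label{three facts}
\begin{itemize}
\item[(a)] Every light sequence has a subsequence $(g_k)_k$ such that $\al_G((g_k)_k)$ is an average of size $\#G$ for every finite interval $G$. If $\T$ is well founded, the signs $(-1)^k$ may be omitted.
\end{itemize}
Let $((f_k,u_k))_{k=1}^m\in\T$ with $\|u_k\|\le3$ for all $k$, and let $I$ be a subinterval of $[1,m]$.
\begin{itemize}
\item[(b)] If the $f_k$ are weighted functionals of $W$ and $|f_k(u_k)-a|<2^{-k-1}$ for some $a$ and all $k$, then $\al_I((f_k)_k)$ is an average of size $\#I$.
\item[(c)] Let $\frac1s\sum_{i=1}^d\e_ig_i$ be a non-basic average, written as in Definition \ref{def averages}. Then $|\sum\e_ig_i(u_k)|\le10$, where the sum is over the pairs $(i,k)$ with $k\in I$ and $\bar w(g_i)=w(f_k)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Functionals $\pm e_i^*$ give basic averages. Otherwise we may assume that $(\bar w(g_k))_k$ is strictly increasing. By Ramsey's theorem we may also assume that either all finite subsequences of $(g_k)_k$ are incomparable, or the $\bar w(g_k)$ code the nodes of an infinite chain in $\T$. In the first case any signs are allowed, since $w(-g)=w(g)$. The second case does not occur if $\T$ is well founded. If it occurs, the chain determines an infinite branch $((h_p,v_p))_p$ and $p_1<p_2<\cdots$ with $\bar w(g_k)=w(h_{p_k})$. Put $t_k=g_k(v_{p_k})$. Along a subsequence, either $|t_k|>10$ for all $k$, or $|t_k|\le10$ and $|t_k-t_{k'}|<2^{-k}$ for all $k<k'$. Accordingly, $((-1)^kg_k)_{k\in G}$ is irrelevant or $(g_k)_{k\in G}$ is comparable.

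(b) The given node of $\T$ witnesses that $(f_k)_{k\in I}$ is comparable.

(c) Let $J$ be the set of those $i$ that occur in the sum, and let $k(i)$ be the index paired with $i$. Each term has modulus at most $3$, so we may assume that $\#J\ge2$. If $p=\max J$, then $\bar w(g_p)$ is the code of $((f_k,u_k))_{k<k(p)}$. For the other $i\in J$, the number $\bar w(g_i)$ lies in $L_0$ or codes a shorter initial segment. Thus $(g_i)_i$ is not incomparable.

Let $(h_k,v_k)$, $k_i$ and $t_i$ be as in Definition \ref{def averages}. Since $\sigma$ is one-to-one, $k_p=k(p)$ and $(h_k,v_k)=(f_k,u_k)$ for $k<k_p$. Hence an index $i<p$ lies in $J$ exactly when $k_i\ge\min I$, and then $g_i(u_{k(i)})=t_i$. In particular $J$ is an interval. Its two endpoints contribute at most $6$. In the irrelevant case $J$ has no other points, because these would have $|t_i|\le3$. In the comparable case we group the other points into consecutive pairs, with at most one left over. They contribute at most $\sum_i2^{-i}+3\le4$.
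\end{proof}

The action of large averages is measured by the following seminorms. For $j,s\in\N$ and $x\in\X$ put
\begin{equation*}
\tau_{j,s}(x)=\sup\sum_q|\al_q(x)|,
\end{equation*}
where $(\al_q)_q$ ranges over the $\Sc_j$-admissible, very fast growing sequences of averages of size at least $s$. This quantity increases with $j$, decreases with $s$, and is at most $2^j\|x\|$.

Suppose that $x$ is supported in $[s,\infty)$ and $f=2^{-j}\sum_q\al_q$ is a weighted functional. All averages after the first one with $\max\supp\al_q\ge s$ have size greater than $s$. Therefore
\begin{equation}\label{first average}
|f(x)|\le2^{-j}\big(\|x\|+\tau_{j,s}(x)\big).
\end{equation}

\section{Norm estimates for special convex combinations}

In this section we prove the only upper estimate for general block sequences that will be needed. Fix finite intervals $E_1<E_2<\cdots$. For a finitely supported non-negative sequence $c=(c_k)_k$ and $m\ge0$ put
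\begin{equation*}
|c|_m=\max\Big\{\sum_{k\in G}c_k:\ \{\max E_k:k\in G\}\in\Sc_m\Big\}.
\end{equation*}

\begin{dfn}
The sequence $c$ is \emph{$(n,\e)$-special} if the $c_k$ are rational with sum $1$, the intervals $(E_k)_{k\in\supp c}$ are $\Sc_n$-admissible, and $|c|_{n-1}<\e$.
\end{dfn}

The next lemma is the usual construction of repeated averages (\cite{AMT}).

\begin{lem}\label{scc exist}
For all $n\ge1$ and $\e>0$ there are $(n,\e)$-special sequences with $\min\supp c$ as large as we wish.
\end{lem}

\begin{proof}
Fix an integer $d>2/\e$. For $n=1$ put mass $1/d$ on $d$ indices beyond $d$. To pass from $n$ to $n+1$, choose $c^1<\cdots<c^d$, supported beyond $d$, with $c^i$ being $(n,\e/(2p_{i-1}))$-special. Here $p_0=1$ and $p_i=\max E_{\max\supp c^i}$. Let $c=\frac1d\sum_ic^i$. The admissibility condition is clear. Suppose that $\{\max E_k:k\in G\}\in\Sc_n$ and $\min G\in\supp c^i$. This set is a union of at most $p_i$ members of $\Sc_{n-1}$, so $\sum_{k\in G}c^l_k<\e/2$ for $l>i$. Hence $\sum_{k\in G}c_k\le1/d+\e/2<\e$.
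\end{proof}

\begin{prp}\label{scc estimate}
Let $x_k$ be supported in $E_k$ with $\|x_k\|\le1$, and let $x=\sum_kc_kx_k$. For $m\ge0$ and $j,s\ge1$,
\begin{align}
\|x\|&\le2^{-m}\|c\|_{\ell_1}+2|c|_m,\label{norm bound}\\
\tau_{j,s}(x)&\le2^{-m}s^{-1}\|c\|_{\ell_1}+(2^j+4)|c|_{m+j}.\label{tau bound}
\end{align}
\end{prp}

\begin{proof}
We use the same splitting three times. Given $h_1<\cdots<h_d$, let $B$ be the set of those $k$ for which $E_k$ meets the supports of at least two of the $h_i$. Let $c^i$ be the restriction of $c$ to those $k$ for which $E_k$ meets the support of $h_i$ only, and put $x^i=\sum_kc^i_kx_k$. Then
\begin{equation*}
h_i(x)=h_i(x^i)+\sum_{k\in B}c_kh_i(x_k).
\end{equation*}
If $(h_i)_i$ is $\Sc_j$-admissible, then
\begin{equation}\label{splitting}
\sum_{k\in B}c_k\le|c|_j\quad\text{and}\quad\sum_i|c^i|_m\le|c|_{m+j}.
\end{equation}
Indeed, $\max E_k\ge\min\supp h_i$ whenever $E_k$ meets $\supp h_i$. The first inequality follows because the least such $i$ is a strictly increasing function of $k\in B$. The second follows because $\Sc_j$-admissible unions of members of $\Sc_m$ lie in $\Sc_{m+j}$.

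We prove \eqref{norm bound} by induction on $m$. The case $m=0$ is the triangle inequality. Let $m\ge1$. Clearly $\|x\|_\infty\le|c|_m$. Write a weighted functional as $f=\frac12\sum_ih_i$ with $(h_i)_i$ being $\Sc_1$-admissible. By \eqref{splitting} and the inductive hypothesis,
\begin{equation*}
|f(x)|\le\sum_{k\in B}c_k+\frac12\sum_i\|x^i\|\le|c|_1+\frac12\big(2^{1-m}\|c\|_{\ell_1}+2|c|_m\big).
\end{equation*}
This gives \eqref{norm bound}.

Next, split along the terms of an average $\al=\frac1{s(\al)}\sum_ih_i$. If $k\in B$ and $E_k$ meets $\supp h_i$, then $E_k$ contains $\min\supp h_i$ or $\max\supp h_i$. There are at most two such $k$ for each $i$, so \eqref{norm bound} gives $|h_i(x)|\le2^{-m}\|c^i\|_{\ell_1}+4|c|_m$. Averaging,
\begin{equation}\label{one average}
|\al(x)|\le2^{-m}s(\al)^{-1}\|c\|_{\ell_1}+4|c|_m.
\end{equation}

Finally, split along a sequence $(\al_q)_q$ as in the definition of $\tau_{j,s}$. Since $\tau_{j,s}(x_k)\le2^j$, we have
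\begin{equation*}
\sum_q|\al_q(x)|\le2^j\sum_{k\in B}c_k+\sum_q|\al_q(x^q)|.
\end{equation*}
Applying \eqref{one average} to each $x^q$ and using \eqref{splitting} yields \eqref{tau bound}.
\end{proof}

If $c$ is $(n,8^{-n-1})$-special and the $x_k$ are as above, we call $u=2^n\sum_kc_kx_k$ an \emph{$n$-vector}. Its coefficients satisfy $2^nc_k\le2^{-n}$.

\begin{cor}\label{n-vectors}
Every $n$-vector $u$ satisfies
\begin{equation*}
\|u\|\le3,\qquad\|u\|_\infty\le2^{-n},\qquad\tau_{j,s}(u)\le2^{j+1}/s+2^{-n}\quad(1\le j<n).
\end{equation*}
Moreover, the basis of $\X$ is shrinking.
\end{cor}

\begin{proof}
Use \eqref{norm bound} with $m=n-1$ and \eqref{tau bound} with $m=n-1-j$. If the basis were not shrinking, there would be $x^*\in\X^*$ and a normalized block sequence with $x^*(x_k)\ge1$ for all $k$. Its $n$-vectors would satisfy $2^n\le x^*(u)\le3\|x^*\|$ for every $n$.
\end{proof}

Thus bounded, coordinatewise null sequences are weakly null, every subspace contains a normalized weakly null sequence, and every bounded sequence has a weakly Cauchy subsequence.

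\section{Sequences with $\al$-index zero}

We now divide the weakly null sequences into two classes and show that each subspace contains members of both. For block sequences, the following is a form of the condition from \cite{AM1} that the $\al$-index be zero.

\begin{dfn}
A weakly null sequence $(x_k)_k$ is \emph{$\al$-null} if, for every $j$, $\tau_{j,s}(x_k)\to0$ as $\min\{s,k\}\to\infty$.
\end{dfn}

This property is preserved by subsequences, by multiplication by bounded scalars and by norm null perturbations. A weakly null sequence that is not $\al$-null has a subsequence without $\al$-null subsequences. We pass to such a subsequence before making any other selection.

To \emph{localize} finitely many weakly null sequences is to pass to a common subsequence and choose finite intervals $E_1<E_2<\cdots$ so that each of the sequences satisfies $\|x_k-E_kx_k\|<2^{-k}$. This is possible by a gliding hump argument. If a block sequence of functionals $(g_k)_k$ is also given, we arrange that $\supp g_k\subset E_k$.

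\begin{prp}\label{index positive}
Let $(x_k)_k$ be bounded and not $\al$-null, with $x_k$ supported in $E_k$ and $E_1<E_2<\cdots$. After passing to a subsequence, there are $\de>0$ and $h_k\in W$ supported in $E_k$ such that $h_k(x_k)\ge\de$ and
\begin{equation*}
2^{-n}\sum_{k\in F}\pm h_k\in W\quad\text{whenever $(E_k)_{k\in F}$ is $\Sc_n$-admissible, }n\ge1.
\end{equation*}
\end{prp}

\begin{proof}
For some $j$ and $\de>0$ we can choose the subsequence so that $\tau_{j,s_k}(x_k)>2^j\de$, with $s_k>2^{\max E_{k-1}}$ for $k>1$. Take averages witnessing this, restrict them to $E_k$, and change signs so that they are non-negative at $x_k$. Let $h_k$ be $2^{-j}$ times their sum. The averages belonging to all $k\in F$ together are very fast growing and $\Sc_{n+j}$-admissible.
\end{proof}

\begin{prp}\label{index zero}
Every $\al$-null block sequence in the unit ball has a subsequence $(x_k)_k$ with $\|\sum_{k\in F}\pm x_k\|\le5$ for all $F\in\Sc_1$.
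\end{prp}

\begin{proof}
Choose the subsequence and integers $j_k$ recursively so that, with $s_k=\min\supp x_k$,
\begin{equation*}
2^{-j_k}\|x_k\|_{\ell_1}\le2^{-k}\quad\text{and}\quad\tau_{j_k,s_{k+1}}(x_l)\le2^{-k}\quad\text{for all }l>k.
\end{equation*}
Let $y=\sum_{k\in F}\pm x_k$ and let $f$ be a weighted functional. The terms with $j_l<w(f)$ contribute at most $\sum_l2^{-l}\le1$ to $f(y)$. If there are other terms, let $k$ be the first index in $F$ with $w(f)\le j_k$. Its term contributes at most $1$. Let $y'$ be the part of $y$ after $x_k$. Since $\#F\le k$ and $\|y'\|\le\|y\|$, inequality \eqref{first average} gives
\begin{equation*}
|f(y')|\le\tfrac12\big(\|y\|+k2^{-k}\big).
\end{equation*}
As $\|y\|_\infty\le1$, we conclude that $\|y\|\le\frac52+\frac12\|y\|$.
\end{proof}

\begin{cor}\label{dichotomy}
Let $(x_k)_k$ be a weakly null sequence in a subspace $Y$.
\begin{itemize}
\item[(i)] If it is $\al$-null, then along a subsequence the sums $\sum_{k\in F}\pm x_k$, $F\in\Sc_1$, are uniformly bounded. If it is also seminormalized, it admits a $c_0$ spreading model.
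\item[(ii)] If it is not $\al$-null, then along a subsequence $\|\sum_{k\in F}a_kx_k\|\ge\de\sum_{k\in F}|a_k|$ for some $\de>0$, all $F\in\Sc_1$ and all scalars. Thus it admits an $\ell_1$ spreading model.
\item[(iii)] If it is $\al$-null, then so is $(Tx_k)_k$ for every operator $T:Y\to\X$.
\end{itemize}
\end{cor}

\begin{proof}
For (i) and (ii), localize and apply the last two propositions. If (iii) failed, we could apply (ii) to $(Tx_k)_k$ and then (i) to the corresponding subsequence of $(x_k)_k$, and $T$ would be unbounded.
\end{proof}

\begin{lem}\label{light norming}
Let $(x_k)_k$ be $\al$-null with $\|x_k\|\ge\de>0$. After passing to a subsequence, there is a light sequence $(g_k)_k$ with $g_k(x_k)\ge\de/2$.
\end{lem}

\begin{proof}
Localize and put $x_k'=E_kx_k$. Choose $g_k$ supported in $E_k$, either weighted or of the form $\pm e_i^*$, with $g_k(x_k)=g_k(x_k')\ge\frac34\|x_k'\|$. If $w(g_k)=j$, then \eqref{first average} gives $\|x_k'\|\le2\tau_{j,k}(x_k')$. For each $j$ this can happen only finitely often, so $(g_k)_k$ has a light subsequence.
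\end{proof}

\begin{lem}\label{lifting}
Let $T:Y\to\X$ be an operator with $Ty_n\to0$ for every $\al$-null sequence $(y_n)_n$ in $Y$. Then $T$ maps weakly null sequences to $\al$-null ones.
\end{lem}

\begin{proof}
Suppose that $(x_k)_k$ is weakly null in the unit ball of $Y$ and $(Tx_k)_k$ is not $\al$-null. Localize both sequences and apply Proposition \ref{index positive} to $(E_kTx_k)_k$. For each $n$ take an $(n,8^{-n-1})$-special $c$ with $\min\supp c>n$, and put $y_n=2^n\sum_kc_kx_k$. This vector is within $2^{-n}$ of the $n$-vector $2^n\sum_kc_kE_kx_k$, so $(y_n)_n$ is $\al$-null by Corollary \ref{n-vectors}. However, the functional $2^{-n}\sum_{k\in\supp c}h_k\in W$ shows that $\|Ty_n\|\ge\de-2^{-n}$.
\end{proof}

\begin{prp}\label{both exist}
Every subspace $Y$ contains a normalized $\al$-null sequence, and also a weakly null sequence that is not $\al$-null.
\end{prp}

\begin{proof}
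If all $\al$-null sequences in $Y$ were norm null, then by Lemma \ref{lifting} for $T=\iota$ so would be all weakly null sequences in $Y$, which is false. Hence $Y$ contains a normalized $\al$-null sequence $(x_k)_k$.

Passing to a subsequence, take a light $(g_k)_k$ with $g_k(x_k)\ge1/2$, localize, and apply Corollary \ref{dichotomy}(i) and then Lemma \ref{three facts}(a). For $G=[r,2r-1]$ put $y_r=\sum_{k\in G}(-1)^kx_k$. The sequence $(y_r)_r$ is bounded and coordinatewise null, and the average $\al_G((g_k)_k)$ shows that $\tau_{1,r}(y_r)\ge1/2-2^{1-r}$.
\end{proof}

\begin{lem}\label{partial sums}
Let $\xi$ be a scalar sequence with $\sup_p\|[1,p]\xi\|<\infty$. Then, for every $j$, $\tau_{j,s}(E\xi)\to0$ as $\min\{s,\min E\}\to\infty$, where $E$ ranges over finite intervals.
\end{lem}

\begin{proof}
Otherwise $(E_k\xi)_k$ fails to be $\al$-null for some $E_1<E_2<\cdots$. With $h_k$ as in Proposition \ref{index positive}, the functional $\frac12\sum_{k=r}^{2r-1}h_k\in W$ takes a value at least $r\de/2$ at $\xi$. This is impossible for large $r$.
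\end{proof}

\section{Exact vectors and their sums}

This section contains the two ingredients of the rigidity statement. Sums of exact vectors along the tree are bounded, and exact vectors can be built from any $\al$-null sequence while keeping track of an operator.

\begin{dfn}
Let $n\ge2$. A non-zero $u\in c_{00}$ with rational coordinates is \emph{$n$-exact} if
\begin{itemize}
\item[(i)] $\|u\|\le3$, $\|u\|_\infty\le2^{1-n}$ and $\min\supp u\ge4^n$,
\item[(ii)] $\tau_{n-1,4^n}(u)\le2^{1-n}$,
\item[(iii)] $|g(u)|\le2^{1-n}$ for every weighted functional $g$ with $w(g)>2n$.
\end{itemize}
\end{dfn}

\begin{prp}\label{bounded sums}
If $((f_k,u_k))_{k=1}^m\in\T$ and each $u_k$ is $w(f_k)$-exact, then $\|\sum_{k=1}^mu_k\|\le15$.
\end{prp}

\begin{proof}
Put $n_k=w(f_k)\in L$. For a subinterval $I$ of $[1,m]$ put $u_I=\sum_{k\in I}u_k$ and $\de_I=\sum_{k\in I}2^{1-n_k}\le2^{-6}$. Let $K$ be the least constant such that
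\begin{equation*}
|g(u_I)|\le K2^{-w(g)}\quad\text{for all $I$ and all weighted $g$ with }w(g)<n_{\min I}.
\end{equation*}
It is finite, since only finitely many weights are involved. We show that $K\le22$.

Let $g$ be any weighted functional. The indices $k\in I$ with $n_k>w(g)$ form an interval, to which the definition of $K$ applies. If $n_k\le w(g)$ and $n_k\ne\bar w(g)$, then $w(g)>4^{n_k}$ and property (iii) of $u_k$ applies. Hence
\begin{equation}\label{one weight}
\Big|g(u_I)-\sum_{k\in I,\ n_k=\bar w(g)}g(u_k)\Big|\le K2^{-w(g)}+\de_I,
\end{equation}
where the sum has at most one term. The terms $g_i$ of a non-basic average $\al$ have distinct weights, all at least $8$, so $\sum_i2^{-w(g_i)}\le1/128$. By \eqref{one weight} and Lemma \ref{three facts}(c),
\begin{equation}\label{average on sum}
|\al(u_I)|\le\frac{10+K/128}{s(\al)}+\de_I.
\end{equation}
This also holds for basic averages, because $\|u_I\|_\infty\le\de_I$.

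Now let $g=2^{-j}\sum_q\al_q$ with $j<n_{\min I}$. Let $I_q$ consist of those $k\in I$ for which $\al_q$ is the first average with $\max\supp\al_q\ge\min\supp u_k$. The $I_q$ are disjoint intervals, and $g(u_k)=0$ if $k\in I$ lies in none of them. For $k\in I_q$, the averages before $\al_q$ vanish at $u_k$. Those after $\al_q$ have size greater than $4^{n_k}$, so by (ii) they contribute at most $2^{1-n_k}$ altogether. By \eqref{average on sum} and $\sum_q1/s(\al_q)\le2$,
\begin{equation*}
2^j|g(u_I)|\le\sum_q|\al_q(u_{I_q})|+\de_I\le20+\frac K{64}+2\de_I.
\end{equation*}
Thus $K\le21+K/64$, and so $K\le22$. Finally, \eqref{one weight} gives $|g(u_I)|\le3+11+\de_I\le15$ for every weighted $g$, while $\|u_I\|_\infty\le1$.
\end{proof}

\begin{lem}\label{exact pairs}
Let $T:Y\to\X$ be an operator, $(x_k)_k$ an $\al$-null sequence in $Y$ with $\|x_k\|\le1/6$, and $(g_k)_k$ a light sequence. Suppose that $g_k(x_k)\to a$ and $g_k(Tx_k)\to b$. Given $n\ge2$, $N\in\N$ and $\e>0$, there are $y\in Y$, an $n$-exact vector $u$, a non-zero weighted functional $f$ of weight $n$ and $z\in c_{00}$, with $u,f,z$ supported beyond $N$, such that
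\begin{equation*}
\|y-u\|<\e,\quad\|Ty-z\|<\e,\quad|f(u)-a|<\e,\quad|f(z)-b|<\e.
\end{equation*}
\end{lem}

\begin{proof}
Localizing and perturbing, we may assume that there are intervals $E_1<E_2<\cdots$ beyond $\max\{N,4^n\}$ and vectors $x_k'$, $z_k$ with the following properties. The supports of $x_k'$, $z_k$ and $g_k$ lie in $E_k$, the vector $x_k'$ is non-zero and rational with $\|x_k'\|\le1/5$, and
\begin{gather*}
\sum_k\|x_k-x_k'\|<\e,\qquad\sum_k\|Tx_k-z_k\|<\e,\\
|g_k(x_k')-a|<\e,\qquad|g_k(z_k)-b|<\e.
\end{gather*}
Pass to a further subsequence by applying Proposition \ref{index zero} to $(5x_k')_k$ and then Lemma \ref{three facts}(a). For an interval $G\in\Sc_1$, the vector $x_G=\sum_{k\in G}(-1)^kx_k'$ has norm at most $1$, and $\al_G=\al_G((g_k)_k)$ is an average of size $\#G$.

Choose intervals $G_1<G_2<\cdots$ in $\Sc_1$ recursively. At step $r$, first fix $\#G_r$ so large that $(\al_{G_r})_r$ will be very fast growing, and fix $j_r$ with $2^{-j_r}\|x_{G_l}\|_{\ell_1}\le4^{-n}$ for all $l<r$. Then place $G_r$ so far out that $\tau_{j_r,\min G_r}(x_{G_r})\le1$. This is possible because $(x_k')_k$ is $\al$-null.

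If $g$ is weighted and $w(g)>2n$, then $|g(x_{G_r})|>4^{-n}$ for at most one $r$. Indeed, if $|g(x_{G_l})|>4^{-n}$ and $r>l$, then $w(g)<j_r$, and \eqref{first average} gives $|g(x_{G_r})|\le2^{1-w(g)}\le4^{-n}$.

Let $c$ be $(n,8^{-n-1})$-special with respect to the intervals spanned by the sets $\bigcup_{k\in G_r}E_k$, and put
\begin{equation*}
u=2^n\sum_rc_rx_{G_r},\qquad f=2^{-n}\sum_{r\in\supp c}\al_{G_r}.
\end{equation*}
Then $f\in W$ has weight $n$. The $n$-vector $u$ has properties (i) and (ii) of an exact vector by Corollary \ref{n-vectors}. It has property (iii) because $|g(u)|\le2^n(4^{-n}+8^{-n-1})$ when $w(g)>2n$.

Write $u=\sum_k\beta_kx_k'$, so that $|\beta_k|\le1$, and put $y=\sum_k\beta_kx_k$ and $z=\sum_k\beta_kz_k$. The first two required inequalities are clear. The other two hold because $f(u)$ is a convex combination of the numbers $g_k(x_k')$, and $f(z)$ is a convex combination of the numbers $g_k(z_k)$.
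\end{proof}

\section{Rigidity and the HI property of the space $\X$}

We now prove the rigidity statement and deduce the scalar plus strictly singular property and the HI property. After that we turn to reflexivity, where the choice of $\T$ matters for the first time.

\begin{dfn}
Let $T:Y\to\X$ be an operator. We denote by $\Gamma(T)$ the set of all $(a,b)\in\R^2$ for which there are an $\al$-null sequence $(x_k)_k$ in $Y$ and a light sequence $(g_k)_k$ with $g_k(x_k)\to a$ and $g_k(Tx_k)\to b$.
\end{dfn}

Scaling the vectors shows that $\Gamma(T)$ is closed under multiplication by scalars.

\begin{prp}\label{rigidity}
If $(a,b_0)$ and $(a,b_1)$ belong to $\Gamma(T)$, then $b_0=b_1$.
\end{prp}

\begin{proof}
After a common scaling, Lemma \ref{exact pairs} applies to both points. Fix $d\in\N$. We choose $y_k,u_k,f_k,z_k$ for $k=1,\ldots,m$ by that lemma with $\e=2^{-k-1}$, using $(a,b_0)$ for even $k$ and $(a,b_1)$ for odd $k$. At each step we take $u_k,f_k,z_k$ beyond all earlier supports, with the weight prescribed so that $((f_k,u_k))_k$ is a special sequence.

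The choices are made in $d$ rounds, which divide $[1,m]$ into intervals $G_1<\cdots<G_d$. At the start of round $q$ we fix its length $\#G_q$ to be an even number greater than $d$ and than $2^p$, where $p$ bounds all supports chosen so far. All supports in that round are then taken beyond $\#G_q$.

The sequence $(f_k)_{k=1}^m$ is $\Sc_2$-admissible, so $((f_k,u_k))_{k=1}^m\in\T$. By Proposition \ref{bounded sums}, $\|\sum_ky_k\|\le16$, and hence $\|\sum_kz_k\|\le16\|T\|+1$. By Lemma \ref{three facts}(b), each $\al_q=\al_{G_q}((f_k)_k)$ is an average of size $\#G_q$. These averages are very fast growing and $\Sc_1$-admissible, so $h=\frac12\sum_q\al_q\in W$. Now
\begin{equation*}
h\Big(\sum_kz_k\Big)=\frac12\sum_{q=1}^d\frac1{\#G_q}\sum_{k\in G_q}(-1)^kf_k(z_k)
\end{equation*}
differs from $d(b_0-b_1)/4$ by at most $1$. Therefore $d|b_0-b_1|/4\le16\|T\|+2$, and $d$ was arbitrary.
\end{proof}

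\begin{thm}\label{scalar}
For every subspace $Y$ of $\X$ and every operator $T:Y\to\X$ there is $\la\in\R$ such that
\begin{equation*}
\|Tx_k-\la x_k\|\to0\quad\text{for every $\al$-null sequence $(x_k)_k$ in }Y.
\end{equation*}
The operator $T-\la\iota$ is strictly singular. In particular, $\la=0$ if $T$ is strictly singular.
\end{thm}

\begin{proof}
By Proposition \ref{both exist} and Lemma \ref{light norming}, $\Gamma(T)$ contains a point with non-zero first coordinate. So it contains a line $\{(a,\la a):a\in\R\}$, and by Proposition \ref{rigidity} it is equal to this line.

Suppose that $(x_k)_k$ is $\al$-null in $Y$ and $\|Tx_k-\la x_k\|\ge\de>0$ for all $k$. By Corollary \ref{dichotomy}(iii) and Lemma \ref{light norming}, along a subsequence there is a light $(g_k)_k$ with $g_k(Tx_k-\la x_k)\ge\de/2$. A further subsequence yields $(a,b)\in\Gamma(T)$ with $b-\la a\ge\de/2$, which is a contradiction.

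Every subspace of $Y$ contains a normalized $\al$-null sequence, so $T-\la\iota$ is strictly singular. If $T$ is strictly singular too, then so is $\la\iota$, and $\la=0$.
\end{proof}

\begin{cor}\label{HI}
The space $\X$ is hereditarily indecomposable.
\end{cor}

\begin{proof}
Let $P$ be a projection on a subspace $Y$ with infinite dimensional range and kernel. The operator $P-\la\iota$ is multiplication by $1-\la$ on the range and by $-\la$ on the kernel. So it is not strictly singular for any $\la$, contrary to Theorem \ref{scalar}.
\end{proof}

\begin{prp}\label{reflexive}
If $\T$ is well founded, then $\X$ is reflexive.
\end{prp}

\begin{proof}
By Corollary \ref{n-vectors} and James' theorem it suffices to show that the basis is boundedly complete. Otherwise there are $\xi$ as in Lemma \ref{partial sums} and intervals $E_1<E_2<\cdots$ with $\|E_k\xi\|\ge\de>0$. By that lemma $(E_k\xi)_k$ is $\al$-null. Along a subsequence, Lemma \ref{light norming} gives a light $(g_k)_k$, which we restrict to the intervals $E_k$, with $g_k(\xi)\ge\de/2$. By Lemma \ref{three facts}(a) we may assume that each $\frac1r\sum_{k=r}^{2r-1}g_k$ is an average of size $r$. Then $\tau_{1,r}(E\xi)\ge\de/2$ for $E=[\min E_r,\max E_{2r-1}]$, contradicting Lemma \ref{partial sums}.
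\end{proof}

\begin{prp}\label{not reflexive}
Every subspace $Y$ of $\XU$ contains a bounded sequence $(v_m)_m$ with no weakly convergent subsequence, such that $(v_{m_{2k}}-v_{m_{2k-1}})_k$ is $\al$-null whenever $m_1<m_2<\cdots$. In particular, $Y$ is not reflexive.
\end{prp}

\begin{proof}
By Proposition \ref{both exist} and Lemma \ref{light norming}, Lemma \ref{exact pairs} applies to $T=\iota$ with some $a>0$. Using it repeatedly, we obtain an infinite branch $((f_k,u_k))_k$ of $\U$ and $y_k\in Y$ such that $u_k$ is $w(f_k)$-exact, $f_k(u_k)>a/2$ and $\|y_k-u_k\|<2^{-k}$. Let $\xi$ be the coordinatewise sum of the $u_k$. By Proposition \ref{bounded sums}, $\|[1,p]\xi\|\le15$ for all $p$. Since $\|u_k\|>a/2$, no vector of $\XU$ has coordinates $\xi$. So the partial sums of $\sum_ku_k$ have no weakly convergent subsequence. The vectors $v_m=y_1+\cdots+y_m$ differ from these partial sums by a norm convergent sequence. They have the required properties, the second one by Lemma \ref{partial sums}.
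\end{proof}

Together with Corollary \ref{n-vectors}, these results prove part (i) of both theorems and part (iii) of Theorem \ref{A}.

\section{Spreading models admitted by $\X$}

Corollary \ref{dichotomy} describes the spreading models of weakly null sequences. The remaining case is reduced to this one by taking differences.

\begin{prp}\label{conditional}
Let $(x_k)_k$ be a basic sequence in $\X$ that is weakly Cauchy but not weakly null, and suppose that it generates a spreading model $(\bar e_k)_k$. If $(x_{2k}-x_{2k-1})_k$ is $\al$-null, then $(\bar e_k)_k$ is equivalent to the summing basis of $c_0$. Otherwise it is equivalent to the unit vector basis of $\ell_1$.
\end{prp}

\begin{proof}
The sequence $(x_{2k}-x_{2k-1})_k$ is seminormalized and weakly null, and it generates the spreading model $(\bar e_{2k}-\bar e_{2k-1})_k$.

Suppose first that it is $\al$-null. By Corollary \ref{dichotomy}, $(\bar e_{2k}-\bar e_{2k-1})_k$ is equivalent to the unit vector basis of $c_0$, and hence so is its shift $(\bar e_{2k+1}-\bar e_{2k})_k$. For finitely supported $(a_k)_k$ put $A_k=\sum_{i\ge k}a_i$. Then
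\begin{equation*}
\sum_ka_k\bar e_k=A_1\bar e_1+\sum_{k\ge2}A_k(\bar e_k-\bar e_{k-1}).
\end{equation*}
Separating even and odd $k$, we get $\|\sum_ka_k\bar e_k\|\le C\max_k|A_k|$ for a constant $C$. Conversely, there is $x^*\in\X^*$ with $x^*(x_k)\to1$, so $|A_k|\le\|x^*\|\,\|\sum_{i\ge k}a_i\bar e_i\|$. As $(\bar e_k)_k$ is basic, the reverse estimate follows.

In the other case $(\bar e_{2k}-\bar e_{2k-1})_k$ is equivalent to the unit vector basis of $\ell_1$, so $(\bar e_k)_k$ is not weakly Cauchy. It is equivalent to all its subsequences, and Rosenthal's $\ell_1$ theorem completes the proof.
\end{proof}

\begin{cor}
Part (ii) of Theorems \ref{A} and \ref{B} holds.
\end{cor}

\begin{proof}
A basic sequence has a weakly Cauchy subsequence that generates a spreading model (\cite{BS}). Corollary \ref{dichotomy} or Proposition \ref{conditional} applies to it. If $\X$ is reflexive, basic sequences are weakly null, so Corollary \ref{dichotomy} always applies. By Proposition \ref{both exist}, $c_0$ and $\ell_1$ occur in every subspace. The sequence in Proposition \ref{not reflexive} has a basic subsequence, since it is bounded and has no weakly convergent subsequence. By Proposition \ref{conditional} it admits the summing basis.
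\end{proof}

\section{Strictly singular operators on subspaces of $\X$}\label{section operators}

By Theorem \ref{scalar}, strictly singular operators send $\al$-null sequences to norm null ones. We derive the remaining assertions from this. Throughout this section, $Y$ is a subspace of $\X$.

\begin{thm}\label{products}
If $S,T\in\Sc(Y)$, then $TS$ is compact.
\end{thm}

\begin{proof}
Let $(x_k)_k$ be weakly null in $Y$. By Theorem \ref{scalar} and Lemma \ref{lifting}, $(Sx_k)_k$ is $\al$-null, and therefore $TSx_k\to0$. So $TS$ maps weakly Cauchy sequences to norm convergent ones. Every bounded sequence has a weakly Cauchy subsequence, so $TS$ is compact.
\end{proof}

We use the following case of the real version of V. Lomonosov's theorem \cite{L}, due to N. D. Hooker \cite{H} and G. Sirotkin \cite{Sir}: \emph{a non-zero compact operator on an infinite dimensional real Banach space has a non-trivial closed hyperinvariant subspace.} The deduction is essentially the one in \cite{AM2}.

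\begin{cor}\label{hyperinvariant}
Every non-scalar operator $T$ on $Y$ has a non-trivial closed hyperinvariant subspace.
\end{cor}

\begin{proof}
Write $T=\la\iota+S$ with $0\ne S\in\Sc(Y)$. If $S^2=0$, take $\ker S$. Otherwise take a non-trivial closed hyperinvariant subspace of the compact operator $S^2$. Every operator commuting with $T$ commutes with $S$ and $S^2$, so it leaves this subspace invariant.
\end{proof}

\begin{prp}\label{weakly compact}
Every strictly singular operator $S:Y\to\X$ is weakly compact.
\end{prp}

\begin{proof}
It suffices to show that $(Sx_k)_k$ converges weakly when $(x_k)_k$ is weakly Cauchy in $Y$. Let $\xi$ be the coordinatewise limit of $(x_k)_k$ and put $v_k=[1,k]\xi$. Then $(v_k)_k$ is bounded and $(x_k-v_k)_k$ is weakly null. By Mazur's theorem there are convex combinations $x_k'=\sum_{i\ge k}t_{k,i}x_i$ and $v_k'=\sum_{i\ge k}t_{k,i}v_i$ with $\|x_k'-v_k'\|\to0$.

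The vector $v_k'-v_l'$ is a convex combination of vectors $\pm E\xi$ with $\min E>\min\{k,l\}$. By Lemma \ref{partial sums}, $(x_{k_r}'-x_{l_r}')_r$ is $\al$-null whenever $k_r,l_r\to\infty$, and so its image under $S$ is norm null. Thus $(Sx_k')_k$ converges in norm, and its limit is the weak limit of $(Sx_k)_k$.
\end{proof}

The operators in the last proof are of a known kind; see \cite{AOST} and \cite[Proposition 3.1]{ADT}.

\begin{prp}\label{nonseparable}
The ideal $\Sc(Y)$ is not separable.
\end{prp}

\begin{proof}
By Theorem \ref{scalar}, $\Sc(Y)$ has codimension one in the space $\mathcal{L}(Y)$ of all operators on $Y$. So it suffices to show that $\mathcal{L}(Y)$ is not separable.

Propositions \ref{both exist} and \ref{index positive} give a localized bounded sequence $(z_k)_k$ in $Y$ and $h_k\in W$, supported in $E_k$, with $h_k(z_k)\ge\de>0$. Proposition \ref{both exist} and Corollary \ref{dichotomy} give a normalized sequence $(y_k)_k$ in $Y$ and a constant $C$. These can be chosen so that, for $x$ and $x^*$ in the unit balls of $\X$ and $\X^*$ and $F\in\Sc_1$,
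\begin{equation*}
\sum_{k\in F}|h_k(x)|\le2\quad\text{and}\quad\sum_{k\in F}|x^*(y_k)|\le C.
\end{equation*}
Keeping only the terms with index $2^k$, we may assume that this holds whenever $\#F\le2^{\min F}$.

For $m\ge0$ let $A_m=\{k:2^{-m-1}C<|x^*(y_k)|\le2^{-m}C\}$. By the second inequality, $A_m$ has fewer than $2^{m+1}$ elements greater than $m$. By the first, $\sum_{k\in A_m}|h_k(x)|\le m+2$. Hence
\begin{equation*}
\sum_k|h_k(x)|\,|x^*(y_k)|\le C\sum_{m\ge0}(m+2)2^{-m}=6C.
\end{equation*}
For each $M\subset\N$, the map $R_Mx=\sum_{k\in M}h_k(x)y_k$ therefore extends from $c_{00}$ to an operator $\X\to Y$ of norm at most $6C$. If $k\in M\triangle M'$, then $\|(R_M-R_{M'})z_k\|\ge\de-12C2^{-k}$. An uncountable family of sets with pairwise infinite symmetric differences thus gives an uncountable uniformly separated family of operators $R_M|_Y$ on $Y$.
\end{proof}

Proposition \ref{nonseparable}, Theorem \ref{products} and Corollary \ref{hyperinvariant} are parts (iv), (v) and (vi) of both theorems. Theorem \ref{scalar} and Proposition \ref{weakly compact} give part (iii) of Theorem \ref{B}. This completes the proof of Theorems \ref{A} and \ref{B}.

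\end{document}
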